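# Numerical frame approximation: exact convergence and sharp stable sampling rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adcock and Huybrechs studied the approximation of a function in a frame from generalized samples, using a truncated singular value decomposition with threshold $\epsilon$. For samples taken with a second frame, they proved that the limiting error is $O(\epsilon)$ if the number of samples exceeds a stable sampling rate. We show that the limiting error is zero for every fixed $\epsilon$ below an explicit bound, and that no oversampling is needed. For general Marcinkiewicz–Zygmund samples it is $O(\epsilon^2)$ under stable sampling, which is sharp. We then determine the constants in their error bound for Fourier extension from a uniform grid in $d$ dimensions. With $N$ modes on a smooth domain, the stable sampling rate has exact order $N\min\{\log(1/\epsilon),N^{1/d}\}^d$. On a fine grid with $\gamma$ times the Nyquist rate per coordinate, the larger constant is $\epsilon^{-1/\gamma}$ up to a logarithmic factor, which we identify for the worst position of the grid. No other reconstruction method improves on this by more than a constant factor.

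## 1 Introduction

Frames are often available where good bases are not. The standard example is Fourier extension, in which a Fourier basis on a box is restricted to a domain inside it. The resulting least-squares problems are nearly singular and must be regularized. What does regularization cost in accuracy? How many samples are needed to keep this cost small? A general theory for these questions was developed in [1, 2]. We summarize it in §1.1 and state our improvements in §1.2.

### 1.1 Regularized approximation from generalized samples

Let $\Phi=\{\phi_k\}$ be a frame with bounds $A,B$ for a separable Hilbert space $\mathrm H$. Its synthesis operator is $\mathcal Tz=\sum_k z_k\phi_k$. We write $\mathcal T_N$ for the restriction of $\mathcal T$ to the first $N$ coordinates, and regard $\mathbb C^N$ as a subspace of $\ell^2$.

The samples are given by linear maps $\mathcal M_M:\mathrm H_0\to\mathbb C^M$, where $\mathrm H_0\subseteq \mathrm H$ is a subspace containing $\Phi$. With $\|g\|_M=\|\mathcal M_Mg\|$, the *Marcinkiewicz–Zygmund condition* asks for constants $A',B'>0$ such that
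$$
A'\|g\|^2\le\liminf_{M\to\infty}\|g\|_M^2\le\limsup_{M\to\infty}\|g\|_M^2\le B'\|g\|^2,\qquad g\in\mathrm H_0. \tag{1.1}
$$
It holds with $\mathrm H_0=\mathrm H$ for *frame samples* $\mathcal M_Mg=(\langle g,\psi_j\rangle)_{j\le M}$, where $\Psi=\{\psi_j\}$ is a frame with bounds $A',B'$.

Let $G=\mathcal M_M\mathcal T_N$, and form $G_\epsilon$ by replacing the singular values $\sigma\le\epsilon$ of $G$ by zero. The coefficients and the approximation of $f\in\mathrm H_0$ are
$$
x^\epsilon=G_\epsilon^\dagger\mathcal M_Mf,\qquad \mathcal P^\epsilon_{M,N}f=\mathcal T_Nx^\epsilon .
$$
Let $E$ be the spectral projection of $G^*G$ for $[0,\epsilon^2]$. The constants $\kappa=\kappa^\epsilon_{M,N}$ and $\lambda=\lambda^\epsilon_{M,N}$ of [2] are
$$
\kappa=\max\{\|\mathcal T_Nz\|:Ez=0,\ \|Gz\|\le1\},\qquad \lambda=\epsilon^{-1}\|\mathcal T_NE\|.
$$
We set $\Gamma=\max\{\kappa,\lambda\}$. By [2, Thms. 1.3 and 1.4],
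$$
\|f-\mathcal P^\epsilon_{M,N}f\|\le\inf_{z\in\mathbb C^N}\big\{\|f-\mathcal T_Nz\|+\kappa\|f-\mathcal T_Nz\|_M+\epsilon\lambda\|z\|\big\}. \tag{1.2}
$$
Moreover $\Gamma\le\sqrt B/\epsilon$, and (1.1) implies $\limsup_{M\to\infty}\Gamma\le1/\sqrt{A'}$ for fixed $N$. For $\theta>1$, the *stable sampling rate* $\Theta^\epsilon(N,\theta)$ is the least $M\ge N$ with $\Gamma\le\theta/\sqrt{A'}$. For frame samples, if $M,N\to\infty$ subject to this inequality, then
$$
\limsup\|f-\mathcal P^\epsilon_{M,N}f\|\le\frac{\epsilon\theta}{\sqrt{AA'}}\|f\|. \tag{1.3}
$$

### 1.2 Main results

**Limiting accuracy.** Our first result replaces the right-hand side of (1.3) by zero and removes the condition relating $M$ to $N$. It also gives the sharp bound for general samples.

**Theorem 1.1.** *Assume (1.1), fix $\epsilon>0$ and $f\in\mathrm H_0$, and let $M,N\to\infty$ along any sequence.*

*(i) For frame samples and $\epsilon<\sqrt{AA'}$,*
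$$
\|f-\mathcal P^\epsilon_{M,N}f\|\to0,
$$
*and $x^\epsilon$ converges in $\ell^2$ to the canonical frame coefficients of $f$.*

*(ii) For general samples,*
$$
\limsup\|f-\mathcal P^\epsilon_{M,N}f\|\le\frac{\epsilon^2}{A}(\limsup\lambda)^2\|f\|. \tag{1.4}
$$
*In particular, the limiting error is at most $\epsilon^2\theta^2\|f\|/(AA')$ if $\lambda\le\theta/\sqrt{A'}$. Equality can hold in (1.4) with both sides positive.*

The range of $\epsilon$ in (i) is optimal: if $\Phi=\Psi$ is an orthonormal basis and $\epsilon=1$, the approximation is zero. Part (i) includes the case $\Psi=\Phi$, $M=N$, for which [1] gives the bound $\sqrt{\epsilon/A}\,\|f\|$.

**Fourier extension from a uniform grid.** The convergence in Theorem 1.1 may be slow. At finite $N$ one relies on (1.2), and hence on the size of $\Gamma$. We determine this for the principal example of the theory.

Let $\Omega$ be a Lipschitz domain with $\overline\Omega\subset(-\pi,\pi)^d$, and let $\mathrm H=L^2(\Omega)$ and $\mathrm H_0=C(\overline\Omega)$. We use the $N=(2n+1)^d$ functions
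$$
\phi_k(x)=(2\pi)^{-d/2}e^{\mathrm ik\cdot x},\qquad k\in\mathbb Z^d,\quad |k|_\infty\le n,
$$
where $n\ge1$. For an integer $m>2n$, put $h=2\pi/m$. The samples are $h^{d/2}f(x)$ at the $M$ points of $X=\Omega\cap(\xi+h\mathbb Z^d)$, where $\xi\in\mathbb R^d$ is arbitrary. Here $A=B=A'=B'=1$. We write
$$
\gamma=\frac m{2n}>1,\qquad L=\log(1/\epsilon),
$$
and assume that $L\ge1$. Thus $\gamma$ is the oversampling per coordinate relative to the Nyquist rate.

**Theorem 1.2.** *Let $K=\min\{L,n\}/\gamma$. There are $c,C,\gamma_0>0$, depending only on $\Omega$, such that for all $n$, $\epsilon$ and $\xi$,*
$$
\Gamma\le e^{C(K+\sqrt K)}\quad\text{if }\gamma\ge\gamma_0,\qquad\qquad \Gamma\ge c\,\gamma^{-(d-1)/2}e^{cK}\quad\text{if }\gamma>1 .
$$
*The factor $\gamma^{-(d-1)/2}$ can be omitted if $\Omega$ is of class $C^{1,1}$ or is an axis-parallel box.*

For every $\theta>1$, the condition $\gamma\ge C(\Omega,\theta)\min\{L,n\}$ therefore gives (1.2) with $\kappa,\lambda\le\theta$. So, for fixed $\epsilon$, linear oversampling suffices on every Lipschitz domain. For $C^{1,1}$ domains and boxes the condition is also necessary up to a constant, and the stable sampling rate for these grids is
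$$
\Theta^\epsilon(N,\theta)\asymp_{\Omega,\theta}N\min\{\log(1/\epsilon),N^{1/d}\}^d .
$$

**The exact exponent.** In practice $\gamma$ is a small fixed number, and the constant in the exponent matters. Define
$$
\Lambda(\gamma,\epsilon)=\frac{\epsilon^{-1/\gamma}}{\sqrt{\log\big(e+L\sin(\pi/\gamma)\big)}} .
$$

**Theorem 1.3.** *Let $\Omega$ be of class $C^1$.*

*(i) There is $m_0=m_0(\Omega,\epsilon)$ such that, for all $m\ge m_0$, all $n<m/2$ and all $\xi$,*
$$
\Gamma\le C_d\,\Lambda(\gamma,\epsilon),
$$
*where $C_d$ depends only on $d$. If $\Omega$ is of class $C^{1,1}$, one can take $m_0=C(\Omega)L^5$.*

*(ii) Fix $\epsilon$, and let $n\to\infty$ with $m/(2n)\to\gamma\in(1,\infty)$. If $\xi_1=\min_{x\in\overline\Omega}x_1$, then*
$$
\liminf\Gamma\ge c\,\Lambda(\gamma,\epsilon).
$$
*For arbitrary grid positions, $\liminf\Gamma\ge c\,\Lambda(\gamma,\epsilon)/L^2$. The constant $c>0$ is absolute.*

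In the worst case, then, a fraction $1/\gamma$ of the digits is lost, whatever the dimension and the shape of the domain. Lemma 2.1 shows that our lower bounds apply to every reconstruction method. We do not determine the exact exponent for domains with corners.

### 1.3 Relation to other work

The limiting accuracies $\sqrt\epsilon$ and $\epsilon$ come from [1, 2]; see also [5]. A related convergence question for regularized truncated frames is discussed in [11, §4.5.2]. Our proof of Theorem 1.1(i) adapts a classical principle: spectral projections converge strongly when the cut lies in a gap of the limiting spectrum [12, §VIII.7].

A law of the form $\epsilon^{-a}$ for univariate equispaced Fourier extension, with $a\to0$ as oversampling increases, was put forward by Adcock, Huybrechs and Martín-Vaquero [3] on the basis of conjectured estimates. Theorem 1.2 proves a law of this form in every dimension. In one dimension, our $\gamma$ is asymptotically the product of the extension parameter and the oversampling ratio. That the exponent depends only on this product agrees with the experiments of Adcock and Ruan [4].

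Three earlier results are closest to Theorems 1.2 and 1.3.

- Adcock and Shadrin [6] proved that $O(n\log(1/\epsilon))$ equispaced samples suffice for univariate polynomial frames. They work in the uniform norm, with algebraic factors in the bounds, and leave open the $L^2$ setting, Fourier extension and higher dimensions. The idea of exploiting a bound on the extended domain through a Markov-type inequality is theirs.
- Herremans and Huybrechs [10] replaced $\kappa$ and $\lambda$ by a regularized norm inequality, of which Lemma 2.1 is a variant. They proved that log-linearly many *random* samples suffice for univariate Fourier extension.
- Wu [14] determined analogous constants for *square* univariate collocation systems at thresholds $e^{-\tau N}$, up to factors $e^{o(N)}$. The slope of that law at $\tau=0$ agrees with our exponent. That analysis does not give the order of the constants at a fixed threshold, with oversampling, or in several dimensions.

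For $L\ge n$, Theorem 1.2 is a multivariate $L^2$ analogue of the Coppersmith–Rivlin theorem [8]. Local interpolation of high order, used in §4, is familiar from sampling inequalities such as those of [13]. The use of an outer function in §5 goes back to Szegő and Carleman. Finally, $O(N)$ samples suffice if points and weights can be chosen freely; see [7] and its references. The factor $L^d$ is the cost of a uniform grid.

## 2 Preliminaries

The letters $c,C$ denote positive constants that may change from line to line.

### 2.1 A characterization of the constants

**Lemma 2.1.** *(a) For all $z\in\mathbb C^N$, $\|\mathcal T_Nz\|\le\Gamma(\|Gz\|+\epsilon\|z\|)$.*

*(b) If $b_1,b_2\ge0$ and $\|\mathcal T_Nz\|\le b_1\|Gz\|+b_2\epsilon\|z\|$ for all $z$, then $\Gamma\le b_1+b_2$.*

*(c) If any map $\mathcal R:\mathbb C^M\to\mathrm H$ satisfies $\|\mathcal T_Nz-\mathcal R(y)\|\le b(\|y-Gz\|+\epsilon\|z\|)$ for all $y$ and $z$, then $b\ge\Gamma/2$.*

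*Proof.* For (a), write $z=(I-E)z+Ez$ and use $\|G(I-E)z\|\le\|Gz\|$. For (b), note that $\epsilon\|z\|\le\|Gz\|$ on the kernel of $E$, while $\|Gz\|\le\epsilon\|z\|$ on its range. In (c), taking $y=0$ and $z=0$ shows that $\mathcal R(0)=0$. Now take $y=0$ and apply (b). ∎

### 2.2 Polynomial inequalities

Let $P$ have degree less than $p$ in each of $d$ variables, and let $\mathcal A$ be a cubic array of $p^d$ points with spacing $s$. Lagrange's formula in each variable gives
$$
|P(\zeta)|\le C(b,d)^p\max_{\mathcal A}|P|\qquad\text{for }\zeta\in\mathbb C^d,\ \operatorname{dist}(\zeta,\mathcal A)\le bps. \tag{2.1}
$$
Averaging over translates of $\mathcal A$ shows that the coefficients of $P$ are at most $C^p\|P\|_{L^2(D)}$, uniformly over cubes $D$ of fixed size in a fixed bounded set. The same argument in the variables $e^{\mathrm ix_j}$ gives the Remez-type inequality
$$
\|z\|\le e^{C(\Omega)n}\|\mathcal T_Nz\| \tag{2.2}
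$$
for Fourier extension.

We also need a Markov inequality of arbitrary order. If $P$ is univariate of degree less than $k$, and $I$ is an interval, then
$$
\|P^{(p)}\|_{L^2(I)}\le\Big(\frac{Ck^2}{p|I|}\Big)^p\|P\|_{L^2(I)},\qquad p\ge1. \tag{2.3}
$$
Indeed, the orthonormal Legendre polynomials $q_i$, $i<k$, on $[-1,1]$ satisfy $|q_i^{(j)}(\pm1)|\le k^{2j+1/2}/(2^jj!)$. Integrating by parts $p$ times and using $q_i\perp q_i^{(2p)}$, we get
$$
\|q_i^{(p)}\|^2\le2\sum_{j=0}^{p-1}\big|q_i^{(p+j)}(1)\,q_i^{(p-1-j)}(1)\big|\le\frac{k^{4p-1}}{(2p-1)!}.
$$
The Cauchy–Schwarz inequality and rescaling give (2.3).

## 3 Limiting accuracy

Let $\mathcal S=\mathcal T\mathcal T^*$ be the frame operator, and let $a=\mathcal T^*\mathcal S^{-1}f$ be the canonical coefficients of $f$. Recall that $\mathcal Ta=f$, that $a\perp\ker\mathcal T$, and that $\|\mathcal Tz\|^2\ge A\|z\|^2$ for $z\perp\ker\mathcal T$. We extend $E$ and $G^*G$ by zero to $\ell^2$. All limits are taken along the given sequence of pairs $(M,N)$.

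### 3.1 General samples

*Proof of Theorem 1.1(ii).* Let $z$ be finitely supported. For large $N$,
$$
x^\epsilon=(I-E)z+G_\epsilon^\dagger\mathcal M_M(f-\mathcal Tz). \tag{3.1}
$$
Since $\|G_\epsilon^\dagger\|\le1/\epsilon$, condition (1.1) gives
$$
\limsup\|x^\epsilon-(I-E)a\|\le\|z-a\|+\epsilon^{-1}\sqrt{B'}\,\|f-\mathcal Tz\|.
$$
Letting $z\to a$, we obtain
$$
x^\epsilon=a-Ea+o(1). \tag{3.2}
$$
Hence $f-\mathcal P^\epsilon_{M,N}f=\mathcal TE\mathcal T^*\mathcal S^{-1}f+o(1)$. This proves (1.4), because $\|\mathcal TE\mathcal T^*\|=\epsilon^2\lambda^2$ and $\|\mathcal S^{-1}\|\le1/A$.

For equality, let $\mathrm H=\ell^2$ with standard basis $\{e_j\}$, and let $\mathrm H_0$ consist of the finitely supported sequences. Put $\phi_1=e_1$ and
$$
\phi_{2j-2}=j^{-1}e_j,\qquad\phi_{2j-1}=(1-j^{-2})^{1/2}e_j,\qquad j\ge2 .
$$
Fix $t>0$ and $\epsilon<1$. For $M\in\{2j-2,2j-1\}$, define
$$
\mathcal M_Mg=(g_1+tjg_j,\ g_2,\dots,g_{j-1},0,\dots,0).
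$$
Then $A=B=A'=B'=1$. For $M=N=2j-2$, the first row of $G$ is $(1,0,\dots,0,t)$. The other nonzero rows are orthonormal and orthogonal to the first. Thus $E$ projects onto $\ker\mathcal T_N\oplus\operatorname{span}\{(t,0,\dots,0,-1)\}$, and
$$
\epsilon^2\lambda^2=\frac{t^2+j^{-2}}{1+t^2},\qquad\mathcal P^\epsilon_{M,N}e_1=\frac{e_1+tj^{-1}e_j}{1+t^2}.
$$
For $f=e_1$, both sides of (1.4) equal $t^2/(1+t^2)$. Also $\kappa\le1$, so the sampling is stable for large $j$ if $t=\epsilon$. ∎

### 3.2 Exact convergence

In this example a late frame element is aliased onto the first. The following hypothesis rules that out.

**Proposition 3.1.** *Assume (1.1) and $\epsilon<\sqrt{AA'}$. Suppose that $G^*Gz$ converges in $\ell^2$ for every finitely supported $z$. Then $x^\epsilon\to a$ and $\mathcal P^\epsilon_{M,N}f\to f$ for every $f\in\mathrm H_0$.*

*Proof.* Denote the limit by $Qz$. By (1.1),
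$$
A'\|\mathcal Tz\|^2\le\langle Qz,z\rangle\le B'\|\mathcal Tz\|^2 .
$$
Hence $Q$ extends to a bounded nonnegative operator with kernel $\ker\mathcal T$, and $Q\ge AA'$ on the invariant subspace $(\ker\mathcal T)^\perp$.

Define the seminorm $\delta(z)=\limsup\|Ez\|$, which satisfies $\delta(z)\le\|z\|$. Since $\|EG^*Gz\|\le\epsilon^2\|Ez\|$, we have
$$
\delta(Qz)\le\epsilon^2\delta(z)
$$
for finitely supported $z$, and by density for all $z\in\ell^2$. For each $j$ we can write $a=Q^jz_j$ with $\|z_j\|\le(AA')^{-j}\|a\|$. Therefore $\delta(a)\le(\epsilon^2/(AA'))^j\|a\|$ for all $j$, so $\delta(a)=0$. Now apply (3.2). ∎

*Proof of Theorem 1.1(i).* For frame samples, $\mathcal M_M^*\mathcal M_M$ converges strongly to the frame operator of $\Psi$. The coordinate projections onto $\mathbb C^N$ converge strongly to the identity. All these operators are uniformly bounded, so $G^*G$ converges strongly and Proposition 3.1 applies. ∎

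**Corollary 3.2.** *For Fourier extension with fixed $\epsilon<1$ and any choice of $m>2n$, we have $\mathcal P^\epsilon_{M,N}f\to f$ in $L^2(\Omega)$ as $n\to\infty$, for every $f\in C(\overline\Omega)$.*

*Proof.* Discrete orthogonality on the full periodic grid gives $0\le G^*G\le I$. By convergence of Riemann sums, $G^*G$ tends weakly to $Q=\mathcal T^*\mathcal T$, which is an orthogonal projection. The convergence is strong because $\|G^*Gz\|^2\le\langle G^*Gz,z\rangle\to\|Qz\|^2$. ∎

**Remark 3.3.** For frame samples with $A=B=A'=B'=1$ and $\epsilon<1$, there is an explicit rate. Let $a_N$ be the truncation of $a$, and put $t_N=\|a-a_N\|$ and $s_M^2=\|f\|^2-\|f\|_M^2$. The seminorm $q(z)=(\|z\|^2-\|\mathcal Tz\|_M^2)^{1/2}$ satisfies
$$
\sqrt{1-\epsilon^2}\,\|Ea_N\|\le q(a_N)\le q(a)+t_N=s_M+t_N .
$$
Taking $z=a_N$ in (3.1) gives, for all $M$ and $N$,
$$
\|f-\mathcal P^\epsilon_{M,N}f\|\le(1+\kappa)t_N+\frac{\epsilon\lambda}{\sqrt{1-\epsilon^2}}(s_M+t_N).
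$$

## 4 The stable sampling rate for Fourier extension

We now prove Theorem 1.2. Constants in this section depend only on $\Omega$. We use two standard properties of Lipschitz domains. First, each point of $\overline\Omega$ is the vertex of an open convex cone in $\Omega$ of fixed aperture and fixed radius $r_0$. Second, the integral of $|w|$ over the points of $\Omega$ within distance $\delta$ of $\partial\Omega$ is at most $C\delta\|w\|_{W^{1,1}(\Omega)}$.

### 4.1 A regularized Markov inequality

Let $g=\mathcal T_Nz$ and $Z=\|g\|+\epsilon\|z\|$. Put $k=\lceil C_0\min\{L,n\}\rceil$, where $C_0\ge4d$ is at least the constant in (2.2). Then
$$
e^{-k}\|z\|\le Z,\qquad hnk\asymp K. \tag{4.1}
$$

**Lemma 4.1.** *If $1\le p=|\alpha|\le k$, then $\|\partial^\alpha g\|\le(Cnk/p)^pZ$.*

*Proof.* Let $u$ be smooth on a closed interval of length $\ell$, and let $P$ be its Taylor polynomial of degree $k-1$ at an endpoint. Young's inequality gives, in $L^2$ of that interval,
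$$
\|(u-P)^{(j)}\|\le\frac{\ell^{k-j}}{(k-j)!}\|u^{(k)}\|\le\Big(\frac k\ell\Big)^j\frac{\ell^k}{k!}\|u^{(k)}\|,\qquad0\le j\le k.
$$
Together with (2.3), this yields
$$
\|u^{(p)}\|\le\Big(\frac{Ck^2}{p\ell}\Big)^p\Big(\|u\|+\frac{\ell^k}{k!}\|u^{(k)}\|\Big). \tag{4.2}
$$

Choose $\ell_1=ck/n$, with $c$ so small that $\ell_1\le r_0$ and $(\sqrt d\,n\ell_1)^k/k!\le e^{-k}$. For a unit vector $v$, let $\Omega_v$ be the union of those components of the sections $\Omega\cap(x+\mathbb Rv)$ that are longer than $r_0$. Divide each such component into intervals with lengths in $[\ell_1/2,\ell_1]$, and apply (4.2) on each. Square, sum, and integrate over the lines. Since $\|\partial_v^kg\|\le(\sqrt d\,n)^k\|z\|$, we obtain from (4.1) that
$$
\|\partial_v^pg\|_{L^2(\Omega_v)}\le(Cnk/p)^pZ .
$$

For fixed $x\in\Omega$, the function $v\mapsto\partial_v^pg(x)$ is a homogeneous polynomial with coefficients $(p!/\alpha!)\,\partial^\alpha g(x)$. Also $x\in\Omega_v$ for every direction $v$ of the cone at $x$. By homogeneity and the coefficient bound in §2.2,
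$$
|\partial^\alpha g(x)|^2\le C^p\int_{|v|=1}1_{\Omega_v}(x)\,|\partial_v^pg(x)|^2\,dv .
$$
Integration over $x$ completes the proof. ∎

### 4.2 The upper bound

Suppose first that $K\le1$. Let $\Omega_h$ be the union of the cubes $x+[0,h)^d$, $x\in X$, that lie in $\Omega$. On each cube, apply the Sobolev and Poincaré inequalities to $g-g(x)$. With Lemma 4.1, this gives
$$
\|g\|_{L^2(\Omega_h)}\le\|g\|_M+C\sum_{1\le|\alpha|\le d}h^{|\alpha|}\|\partial^\alpha g\|\le\|g\|_M+CKZ .
$$
The rest of $\Omega$ lies within distance $\sqrt d\,h$ of the boundary, so
$$
\|g\|^2_{L^2(\Omega\setminus\Omega_h)}\le Ch\|g\|\,\|g\|_{H^1(\Omega)}\le CKZ^2 .
$$
Thus $\|g\|\le\|g\|_M+C\sqrt K(\|g\|+\epsilon\|z\|)$. Lemma 2.1(b) gives $\Gamma\le e^{C\sqrt K}$ for all $K$ below some constant $K_0>0$.

Now let $K\ge K_0$. Let $p\ge1$ be an integer with
$$
p+d\le k,\qquad C_1ph\le r_0. \tag{4.3}
$$
Here $C_1$ is chosen so that, for each $x\in\Omega$, the cone $V_x$ at $x$ of radius $C_1ph$ contains a cubic array of $p^d$ nodes with spacing $h$.

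Let $P$ be the Taylor polynomial of $g$ at $x$ of total degree $p-1$. Then $P(x)=g(x)$ and
$$
\sup_{V_x}|g-P|\le(Ch)^p\max_{|\alpha|=p}\sup_{V_x}|\partial^\alpha g| .
$$
Apply (2.1) to $P$, and the rescaled Sobolev inequality on $V_x$ to $\partial^\alpha g$. Absorbing powers of $p$ into $C^p$, we find
$$
|g(x)|^2\le C^p\Big(\sum_{y\in X\cap V_x}|g(y)|^2+h^{-d}\sum_{p\le|\alpha|\le p+d}h^{2|\alpha|}\|\partial^\alpha g\|^2_{L^2(V_x)}\Big).
$$
Enlarge $V_x$ to $\Omega\cap B(x,C_1ph)$ and integrate over $x\in\Omega$. Lemma 4.1 and (4.1) give
$$
\|g\|\le C^p\|g\|_M+\sum_{j=p}^{p+d}(C_2K/j)^jZ,
$$
with $C_2$ independent of $p$.

Take $p=\lceil4C_2K\rceil$, so that the sum is at most $Z/3$. Since $K\le k/\gamma$, $hK\le\pi/\gamma^2$ and $h\le\pi/\gamma$, conditions (4.3) hold for $\gamma\ge\gamma_0$. Lemma 2.1(b) now gives $\Gamma\le C^p\le e^{CK}$. ∎

**Remark 4.2.** This proof uses only (2.2) and the bounds $\|\partial^\alpha g\|\le(Cn)^{|\alpha|}\|z\|$. Both hold for the orthonormal tensor Legendre polynomials of degree at most $n$ on $[-\pi,\pi]^d$. The second follows from $\overline\Omega\subset(-\pi,\pi)^d$ and the inequality
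$$
\int_{-1}^1(1-t^2)^j|P^{(j)}|^2\,dt\le(n+1)^{2j}\int_{-1}^1|P|^2\,dt,\qquad\deg P\le n,
$$
which is a consequence of the orthogonality of the associated Legendre functions. The upper bound of Theorem 1.2 therefore also holds for the polynomial frames of [6], in every dimension.

### 4.3 The lower bound

Applying Lemma 2.1(a) to a constant function gives $\Gamma\ge c$, so we may assume that $K$ is large. We construct a trigonometric polynomial that vanishes on about $cK$ outermost layers of the grid and is exponentially small on the others.

Let $x^*$ minimize $x_1$ over $\overline\Omega$, and put $t=x_1-x_1^*$. Then $\Omega\subset\{0<t<\ell\}$ for some $\ell<2\pi$. The nodes lie on the levels $t_j=t_0+jh$, $j\ge0$, where $0<t_0\le h$. In this subsection we set
$$
k=\lfloor c_0\min\{L,n\}\rfloor,\qquad r=\lfloor n/(k+1)\rfloor,\qquad J=\lfloor c_1k/\gamma\rfloor,
$$
with small constants $c_0,c_1$. For large $K$ we have $J\ge2$, $J\asymp K$ and $\gamma\le k$. Also $rh\asymp1/(\gamma k)$, with absolute constants.

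**A change of variable.** Let
$$
F_r(t)=\Big(\frac{\sin(rt/2)}{r\sin(t/2)}\Big)^2,
$$
and let $t_*\in(0,2\pi/r)$ solve $F_r(t_*)=1/2$. Put $u(t)=2F_r(t+t_*)$ and $v=1-u$, so that $|v|\le1$ on $\mathbb R$.

For small $c_0$ we have $\ell+4\pi/r\le2\pi$. The kernel $F_r$ decreases on $[0,2\pi/r]$ and is at most $1/4$ on $[2\pi/r,2\pi-2\pi/r]$. Hence, with absolute constants,
$$
v(0)=0,\qquad v'\asymp r\ \text{ on }[0,c/r],\qquad v\ge v(c/r)\ \text{ on }[c/r,\ell].
$$
Moreover $\int_0^{2\pi}u^2\le C/r$, and by discrete orthogonality $h\sum_{t_j<\ell}u(t_j)^2\le C/r$.

Write $v_j=v(t_j)$. For small $c_1$ we have $t_J\le c/r$. Thus $0<v_0<\dots<v_J$, and $v_j\asymp jrh$ for $1\le j\le J$. For $j>J$ with $t_j<\ell$, we have $v_j\ge v_J$ and $v_j\ge c\min\{jrh,1\}$.

**The polynomial.** Define the polynomial $R_s$ of degree $s-1$ by $R_s(\sin^2(t/2))=F_s(t)$. On $(0,1]$ it satisfies
$$
\max\{0,1-2s^2w\}\le R_s(w)\le\min\{1,1/(s^2w)\},
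$$
where the lower bound follows from Markov's inequality. Chebyshev's growth bound gives $|R_s|\le6^s$ on $[-1,1]$. With $s_j=\lceil2/\sqrt{v_j}\rceil$, set
$$
P_0(w)=\frac{v_0-w}{v_1}R_{s_1}(w)^2,\qquad P_j(w)=\Big(1-\frac w{v_j}\Big)R_{s_j}(w)^2\quad(1\le j\le J),
$$
and
$$
q(t)=u(t)\prod_{j=0}^JP_j(v(t)).
$$
For small $c_1$ we have $2s_1+2\sum_{j=1}^Js_j\le C\sqrt{J/(rh)}\le k$. Hence $q$ is a trigonometric polynomial of degree at most $(k+1)r\le n$.

**Estimates for $q$.** By construction, $q(t_j)=0$ for $j\le J$. On $[v_J,1]$ we have $|P_j|\le1/16$ for $j\ge1$, and $|P_0(w)|\le v_1/w$. Therefore
$$
h\sum_{t_j<\ell}|q(t_j)|^2\le Ch\,16^{-2J}\sum_{j>J,\ t_j<\ell}u(t_j)^2\big(j^{-2}+(rh)^2\big)\le Ch\,16^{-2J}. \tag{4.4}
$$

On $[-1,1]$ the product of the $P_j$ is bounded by $C^k$, with $C$ absolute. Since $1/r\le Ck^2h$ and $\epsilon\le e^{-k/c_0}$, a small choice of $c_0$ gives
$$
\epsilon\|q\|_{L^2(0,2\pi)}\le\epsilon\,C^k\sqrt h\le16^{-J}\sqrt h. \tag{4.5}
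$$

For $0<t<c_2h$, with $c_2$ small, we have $v(t)\le v_1/100$. Then $P_j(v(t))\ge1/2$ for $j\ge1$, and $|q(t)|\ge c\,2^{-J}|t-t_0|/h$. So every interval $I\subset(0,c_2h)$ with $|I|\asymp h$ satisfies
$$
\|q\|_{L^2(I)}\ge c\,2^{-J}\sqrt h. \tag{4.6}
$$

**The remaining variables.** The cone at $x^*$ contains a set $I\times D'$, with $I$ as in (4.6) and $D'$ a ball of radius $\varrho=ch$ in the other $d-1$ variables. Let $\psi$ be the tensor Dirichlet kernel of degree $n$ in those variables, centred at the centre of $D'$ and normalized in $L^2$ over a period. Its discrete norm over a period is also one, and
$$
\|\psi\|_{L^2(D')}\ge c\min\{1,n\varrho\}^{(d-1)/2}.
$$
Apply Lemma 2.1(a) to $q\otimes\psi$. By (4.4)–(4.6),
$$
\Gamma\ge c\,8^J\min\{1,n\varrho\}^{(d-1)/2}.
$$
As $nh=\pi/\gamma$ and $J\asymp K$, this is the stated lower bound.

If $\Omega$ is of class $C^{1,1}$, it contains a ball with $x^*$ on its boundary. The same is true for a box when $x^*$ is the centre of a face. In these cases we may take $\varrho=c\sqrt h$. Since $\gamma\le n$, we then have $n\varrho\ge c$. This completes the proof of Theorem 1.2. ∎

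## 5 The exact order of the constants

After rescaling the grid to $\mathbb Z^d$, a $C^1$ domain looks locally like a half-space, and trigonometric polynomials look like bandlimited functions. We first treat this model problem. Constants in this section are absolute unless indicated.

### 5.1 A sampling inequality on half-spaces

For $0<\omega<\pi$, let $PW_\omega$ be the space of $f\in L^2(\mathbb R^d)$ with spectrum in $[-\omega,\omega]^d$. Write $\|f\|^2_{\ell^2(D)}=\sum_{k\in D\cap\mathbb Z^d}|f(k)|^2$. Let $\operatorname{sinc}x=\prod_i\sin(\pi x_i)/(\pi x_i)$, in any number of variables. The integer translates of $\operatorname{sinc}$ are orthonormal, and each $f\in PW_\omega$ equals $\sum_kf(k)\operatorname{sinc}(\cdot-k)$. Put
$$
Y=\log(e+L\sin\omega),\qquad\Lambda_\omega=\epsilon^{-\omega/\pi}Y^{-1/2}.
$$
Note that $\Lambda_\omega\ge1$, since $Y\le1+L\omega/e$.

**Theorem 5.1.** *Let $\Pi\subset\mathbb R^d$ be any open half-space, and let $\Pi^+$ be its $1/(dY)$-neighbourhood. Then*
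$$
\|f\|_{L^2(\Pi^+)}\le Cd\,\Lambda_\omega\big(\|f\|_{\ell^2(\Pi)}+\epsilon\|f\|_{L^2(\mathbb R^d)}\big),\qquad f\in PW_\omega .
$$

Iterating a univariate inequality over the coordinates would give an exponent that grows with $d$. We avoid this with an identity in which the coordinate directions contribute additively.

The univariate ingredient is the outer function
$$
V(\zeta)=\exp\Big(\frac{L\omega}\pi+\frac{2L}\pi\sum_{j\ge1}\frac{\sin j\omega}j\zeta^j\Big),\qquad|\zeta|<1 .
$$
Here $\log|V|$ is $L$ times the Poisson integral of the indicator of the arc $|t|<\omega$. Thus $1\le|V|\le1/\epsilon$, and $|V(e^{\mathrm it})|$ equals $1/\epsilon$ on this arc and $1$ on the complementary arc. Since $|\sin j\omega|\le j\sin\omega$,
$$
e^{-2}\epsilon^{-\omega/\pi}\le|V(\zeta)|\le e^2\epsilon^{-\omega/\pi},\qquad|\zeta|\le e^{-Y}. \tag{5.1}
$$
At $\zeta=-r$, with $0<r<1$, the series equals $-\arg(1+re^{\mathrm i\omega})$, which is at most $-\frac r2\sin\omega$. As $L\sin\omega=e^Y-e$, it follows that
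$$
0<V(-r)\le\epsilon^{-\omega/\pi}e^{-r(e^Y-e)/\pi}\le C\epsilon^{-\omega/\pi}e^{-Y}/r. \tag{5.2}
$$

**Lemma 5.2.** *Let $(c_j)\in\ell^2(\mathbb Z)$ be such that $\sum_jc_je^{\mathrm ijt}$ vanishes for $\omega<|t|\le\pi$. Put*
$$
U(\zeta)=\sum_{j\ge0}c_j\zeta^j,\qquad\Delta^2=\sum_{j<0}|c_j|^2+\epsilon^2\sum_j|c_j|^2 .
$$
*Then*
$$
\sum_{j\ge0}e^{-2Yj}|c_j|^2+\int_0^Ye^{Y-s}|U(-e^{-s})|^2\,ds\le C\epsilon^{-2\omega/\pi}\Delta^2 .
$$

*Proof.* On the complementary arc, $U(e^{\mathrm it})=-\sum_{j<0}c_je^{\mathrm ijt}$. Hence $W=U/V$ has norm at most $\Delta$ in the Hardy space $H^2$. The sum in the lemma is the mean of $|VW|^2$ over $|\zeta|=e^{-Y}$, so (5.1) bounds it.

By (5.2), the integral is at most
$$
C\epsilon^{-2\omega/\pi}\int_0^Ye^{s-Y}|W(-e^{-s})|^2\,ds .
$$
For $s\le1$, use the Fejér–Riesz inequality $\int_{-1}^1|W(r)|^2dr\le\pi\|W\|_{H^2}^2$ [9, Ch. 3]. For $s\ge1$, use $|W(\zeta)|^2\le\|W\|_{H^2}^2/(1-|\zeta|^2)$. ∎

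We also need the following bound for the Laplace transform:
$$
\int_0^\infty\Big|\int_0^Ye^{-st}\varphi(s)\,ds\Big|^2dt\le\frac CY\int_0^Ye^{Y-s}|\varphi(s)|^2\,ds. \tag{5.3}
$$
The left-hand side is the quadratic form with kernel $1/(s+s')$. For $\varphi$ supported in $(0,Y/2)$, Hilbert's inequality bounds it by $\pi\int|\varphi|^2$, and there $e^{Y-s}\ge Y/2$. For $\varphi$ supported in $(Y/2,Y)$, it is at most $Y^{-1}(\int|\varphi|)^2$, and the Cauchy–Schwarz inequality applies. Splitting $\varphi$ proves (5.3).

*Proof of Theorem 5.1.* By density we may assume that $f$ is a Schwartz function. Write $\Pi=\{\rho>0\}$, where $\rho(x)=\nu\cdot x-b$ and $|\nu|_\infty=1$. Then $\Pi^+\subset\{\rho>-1/Y\}$. Put $\Delta^2=\|f\|_{\ell^2(\Pi)}^2+\epsilon^2\|f\|_{L^2}^2$, and define
$$
u_y(x)=\sum_{\rho(k)\le0}f(k)\,e^{-y\nu\cdot(x-k)}\operatorname{sinc}(x-k),\qquad0\le y\le Y.
$$
Since $\|f-u_0\|_{L^2}=\|f\|_{\ell^2(\Pi)}$, it suffices to estimate $u_0$ on $\Pi^+$.

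Differentiate in $y$ and use $(x_i-k_i)\operatorname{sinc}(x_i-k_i)=(-1)^{k_i}\sin(\pi x_i)/\pi$. This gives
$$
u_0=u_Y+\sum_{i:\,\nu_i\ne0}w_i,\qquad w_i(x)=\frac{\nu_i\sin\pi x_i}\pi\int_0^Ye^{-y\rho(x)}\sum_{k'}\beta_i(k',y)\operatorname{sinc}(x'-k')\,dy. \tag{5.4}
$$
Here a prime omits the $i$th coordinate, and
$$
\beta_i(k',y)=\sum_{k_i:\,\rho(k)\le0}(-1)^{k_i}f(k)e^{y\rho(k)} .
$$

Fix $i$ with $\nu_i\ne0$, and fix $k'$. Number the lattice points on this line by $j\in\mathbb Z$, so that $\rho(k)=-|\nu_i|(j+\tau)$ with $0\le\tau<1$. The points of $\Pi$ are exactly those with $j<0$. By Poisson summation, the values $c_j=f(k)$ satisfy the hypothesis of Lemma 5.2. Denote the corresponding quantities by $U_{k'}$ and $\Delta_{k'}$. Then
$$
\sum_{k'}\Delta_{k'}^2=\Delta^2,\qquad|\beta_i(k',y)|\le|U_{k'}(-e^{-|\nu_i|y})| .
$$

To estimate $w_i$, fix $x'$ and substitute $s=|\nu_i|y$ and $t=(\rho(x)+1/Y)/|\nu_i|$. Then $0\le s\le Y$ and $|dt|=|dx_i|$, and $t>0$ on $\Pi^+$. Also $e^{-y\rho(x)}=e^{y/Y}e^{-st}$, with $e^{y/Y}\le e$. Apply (5.3), then Parseval's identity in $x'$, and then Lemma 5.2:
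$$
\|w_i\|^2_{L^2(\Pi^+)}\le\frac CY\sum_{k'}\int_0^Ye^{Y-s}|U_{k'}(-e^{-s})|^2\,ds\le C\Lambda_\omega^2\Delta^2 .
$$

To estimate $u_Y$, choose $i$ with $|\nu_i|=1$ and write $u_Y=e^{-Y\rho}w$. By Lemma 5.2 in this direction,
$$
\|w\|_{L^2}^2=\sum_{\rho(k)\le0}e^{2Y\rho(k)}|f(k)|^2\le C\epsilon^{-2\omega/\pi}\Delta^2 .
$$
The spectrum of $w$ lies in $[-\pi,\pi]^d$, so $\sup_{x_i}|w|^2\le\int|w|^2dx_i$ on each line. Therefore
$$
\|u_Y\|^2_{L^2(\Pi^+)}\le\frac{e^2}{2Y}\|w\|_{L^2}^2\le C\Lambda_\omega^2\Delta^2 .
$$
Substitution in (5.4) proves the theorem. ∎

### 5.2 From half-spaces to domains

For $g=\mathcal T_Nz$, put $\tilde g(x)=h^{d/2}g(\xi+hx)$. Let $\tilde\Omega$ and $D$ be the images of $\Omega$ and $[-\pi,\pi)^d$ under $x\mapsto(x-\xi)/h$. The function $\tilde g$ has period $m$ in each variable and spectrum in $[-nh,nh]^d$, where $nh=\pi/\gamma$. Moreover,
$$
\|\tilde g\|_{L^2(\tilde\Omega)}=\|g\|,\qquad\|\tilde g\|_{\ell^2(\tilde\Omega)}=\|g\|_M,\qquad\|\tilde g\|_{L^2(D)}=\|\tilde g\|_{\ell^2(D)}=\|z\|. \tag{5.5}
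$$

*Proof of Theorem 1.3(i).* Put $\omega=\pi/\gamma+1/L$. If $\omega\ge\pi$, then $\Lambda(\gamma,\epsilon)\ge c/\epsilon$, and the bound $\Gamma\le1/\epsilon$ suffices. Otherwise $\Lambda_\omega\asymp\Lambda(\gamma,\epsilon)$.

Let $J=\lceil L\rceil+d$, and let $\chi$ be the multiple of $\operatorname{sinc}(x/(\pi JL))^J$ with unit $L^2$ norm. Its spectrum lies in $[-1/L,1/L]^d$. The integral of $(\sin t/t)^{2J}$ is at least $J^{-1/2}$ over $\mathbb R$, and at most $2e^{1-2J}/J$ over $|t|>e$. Hence
$$
\int_{|x|>R}|\chi|^2\le\epsilon^2,\qquad R=e\sqrt d\,JL\le C_dL^2 .
$$

Write $B_p=B(p,R)$. We claim that for $m\ge m_0$, whenever $B_p$ meets $\tilde\Omega$, we have $p\in D$ and there is a half-space $\Pi_p$ with
$$
\Pi_p\cap B_p\subset\tilde\Omega,\qquad\tilde\Omega\cap B_p\subset\Pi_p^+ . \tag{5.6}
$$
The first assertion holds once $Rh$ is small. If $B_p\subset\tilde\Omega$, any half-space containing $B_p$ satisfies (5.6). Otherwise $B_p$ contains a boundary point. Within distance $2R$ of this point, $\partial\tilde\Omega$ is a graph that deviates from its tangent plane by at most $\delta$. Here $\delta\to0$ as $h\to0$, uniformly over the boundary, and $\delta\le C(\Omega)R^2h$ in the $C^{1,1}$ case. Shifting the tangent half-space inwards by $\delta$ gives (5.6) as soon as $2\delta<1/(dY)$. Since $Y\le2L$, this proves the claim with $m_0$ independent of $n$ and $\xi$, and with $m_0=C(\Omega)L^5$ for $C^{1,1}$ domains.

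Apply Theorem 5.1 to $f_p=\tilde g\,\chi(\cdot-p)\in PW_\omega$ and integrate over $p$. By (5.6),
$$
\begin{aligned}
(1-\epsilon^2)\|g\|^2&\le\int_D\|f_p\|^2_{L^2(\tilde\Omega\cap B_p)}\,dp\\
&\le C_d\Lambda_\omega^2\int_D\Big(\|f_p\|^2_{\ell^2(\tilde\Omega)}+\|f_p\|^2_{\ell^2(\mathbb R^d\setminus B_p)}+\epsilon^2\|f_p\|_{L^2}^2\Big)dp\\
&\le C_d\Lambda_\omega^2\big(\|g\|_M^2+2\epsilon^2\|z\|^2\big).
\end{aligned}
$$
The last step uses (5.5) and the periodicity of $\tilde g$, which unfolds the integral over $D$ to one over $\mathbb R^d$. Lemma 2.1(b) completes the proof. ∎

### 5.3 Sharpness

*Proof of Theorem 1.3(ii).* Now let $\omega=\pi/\gamma$, and let $x^*$ minimize $x_1$ over $\overline\Omega$. Replace $\xi$ by the grid point for which $(x^*-\xi)/h\in[0,1)^d$. Pass to a subsequence along which $\Gamma$ tends to its lower limit and $(x_1^*-\xi_1)/h\to\sigma\in[0,1]$. For the aligned grid, $\sigma=0$. Every node $k\in\tilde\Omega$ has $k_1\ge1$. Since $\Omega$ is of class $C^1$, the indicator of $\tilde\Omega$ tends almost everywhere to that of $\{x_1>\sigma\}$.

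We first show that every nonzero univariate $f\in PW_\omega$ satisfies
$$
\liminf\Gamma\ge\frac{\|f\|_{L^2(\sigma,\infty)}}{\|f\|_{\ell^2([1,\infty))}+\epsilon\|f\|_{L^2(\mathbb R)}} . \tag{5.7}
$$
By density, assume that the Fourier transform of $f$ is smooth and compactly supported in $(-\omega,\omega)$. Take a function $\psi$ of the same kind in the other $d-1$ variables, with unit norm. For large $n$, Poisson summation shows that the $m$-periodization of $f\otimes\psi$ is of the form $\tilde g$. It differs from $f\otimes\psi$ by $o(1)$ in both $L^2(D)$ and $\ell^2(D)$, because $f\otimes\psi$ is a Schwartz function and $\operatorname{dist}(0,\partial D)\ge c(\Omega)m$. Lemma 2.1(a) and (5.5) now give (5.7). In particular, translating any $f$ far to the right shows that $\liminf\Gamma\ge1/2$.

Write $V(\zeta)=\sum_{j\ge0}c_j\zeta^j$, and set
$$
F(x)=\frac1{2\pi}\int_{-\pi}^\pi V(e^{\mathrm it})e^{\mathrm ixt}\,dt=\sum_{j\ge0}c_j\operatorname{sinc}(x+j).
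$$
Define $f\in PW_\omega$ by restricting this integral to $|t|<\omega$. Then $\epsilon\|f\|_{L^2}\le1$, and $F-f$ has norm at most one in both $L^2(\mathbb R)$ and $\ell^2(\mathbb Z)$. As $F$ vanishes at the positive integers, the denominator in (5.7) is at most two. Hence
$$
\liminf\Gamma\ge\tfrac12\max\big\{1,\ \|F\|_{L^2(\sigma,\infty)}-1\big\}\ge\tfrac14\|F\|_{L^2(\sigma,\infty)} .
$$

For $x>0$,
$$
F(x)=\frac{\sin\pi x}\pi\sum_{j\ge0}\frac{(-1)^jc_j}{x+j}=\frac{\sin\pi x}\pi\int_0^1r^{x-1}V(-r)\,dr .
$$
The integrand is positive. Keeping only $r\le e^{-Y}$ and using (5.1), we obtain
$$
|F(x)|\ge e^{-2}\epsilon^{-\omega/\pi}e^{-Yx}|\operatorname{sinc}x| .
$$
Integration over $0<x<1/(2Y)$ gives $\|F\|_{L^2(0,\infty)}\ge c\Lambda_\omega$, which settles the aligned grid. Integration over $1<x<1+1/(2Y)$ gives
$$
\|F\|_{L^2(1,\infty)}\ge\frac{c\Lambda_\omega}{Ye^Y}\ge\frac{c\Lambda_\omega}{L^2},
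$$
which settles all other positions. ∎

## References

[1] B. Adcock and D. Huybrechs. Frames and numerical approximation. *SIAM Rev.*, 61(3):443–473, 2019.

[2] B. Adcock and D. Huybrechs. Frames and numerical approximation II: generalized sampling. arXiv:1802.01950.

[3] B. Adcock, D. Huybrechs, and J. Martín-Vaquero. On the numerical stability of Fourier extensions. *Found. Comput. Math.*, 14(4):635–687, 2014.

[4] B. Adcock and J. Ruan. Parameter selection and numerical approximation properties of Fourier extensions from fixed data. arXiv:1405.4320.

[5] B. Adcock and M. Seifi. Frame approximation with bounded coefficients. arXiv:2001.00983.

[6] B. Adcock and A. Shadrin. Fast and stable approximation of analytic functions from equispaced samples via polynomial frames. arXiv:2110.03755.

[7] A. Chkifa, M. Dolbeault, D. Krieg, and M. Ullrich. Constructive discretization and approximation in reproducing kernel Hilbert spaces. arXiv:2602.18719.

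[8] D. Coppersmith and T. J. Rivlin. The growth of polynomials bounded at equally spaced points. *SIAM J. Math. Anal.*, 23:970–983, 1992.

[9] P. L. Duren. *Theory of $H^p$ Spaces*. Academic Press, 1970.

[10] A. Herremans and D. Huybrechs. Function approximation in numerically rank-deficient bases. arXiv:2501.07470.

[11] I. Jones and D. Lanners. Computing diffusion geometry. arXiv:2602.06006.

[12] M. Reed and B. Simon. *Methods of Modern Mathematical Physics I: Functional Analysis*. Academic Press, revised edition, 1980.

[13] C. Rieger and B. Zwicknagl. Sampling inequalities for infinitely smooth functions, with applications to interpolation and machine learning. *Adv. Comput. Math.*, 32:103–129, 2010.

[14] P.-Y. Wu. Numerical stability of extended-domain spectral collocation: floating-point regularization and an equilibrium law for the frame constants. arXiv:2610.13222.
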